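\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }

\begin{document}
\title{A finitely generated planar algebra with no finite skein theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{group cocycle, planar algebra, skein relation, subfactor}

\begin{abstract}
Subfactor planar algebras of finite depth have finite presentations. We show
that in infinite depth, finitely many generators do not guarantee finitely many
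relations. There is an irreducible hyperfinite subfactor of index $6$ whose
planar algebra is finitely generated, but is not determined by its principal
graphs together with any finite set of skein relations. Each such set holds in
continuum many non-isomorphic subfactor planar algebras with the same principal
graphs. These are twists by 3-cohomology classes of a finitely presented group,
and one such twist cannot be defined over any field of finite transcendence
degree.
\end{abstract}

\maketitle

\section{Introduction}

Jones' planar algebras (\cite{J2}) make it possible to specify the standard
invariant of a subfactor by generators and skein relations. This is how the
Temperley--Lieb and Fuss--Catalan algebras (\cite{BJ}) are described, and how
the extended Haagerup subfactor was constructed (\cite{BMPS}). The task of
finding such descriptions for all planar algebras of interest is called the
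Kuperberg program in \cite{MPS}. In finite depth it can always be carried out:
Kodiyalam and Tupurani proved that every finite depth subfactor planar algebra
has a finite presentation (\cite{KT}). In infinite depth finite generation can
fail, and this is an obvious obstruction. It is natural to ask whether it is the
only one. Does every finitely generated subfactor planar algebra have a finite
skein theory? To our knowledge this question has not been answered, and we show
here that the answer is no.

The phrase ``finite skein theory'' has several meanings. One may ask that
finitely many relations generate the ideal of all relations. One may ask only
that they evaluate every closed diagram, with spherical isotopy allowed. Weaker
still, call a subfactor planar algebra $P$ {\it finitely determined} if it has
a finite generating set and a finite set of relations with the following
property: every subfactor planar algebra generated by elements satisfying these
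relations is isomorphic to $P$. The first two conditions imply the third,
because by positivity the values of the closed diagrams determine a subfactor
planar algebra. Our example is not finitely determined, even among planar
algebras with the same principal graphs (Theorem \ref{main}).

The example is one of the group-type subfactors $R^H\subset R\rtimes K$ of Bisch
and Haagerup (\cite{BH}), where $R$ is the hyperfinite II$_1$ factor and $H$,
$K$ are finite groups generating a group $G$ of outer automorphisms. The planar
algebra of these subfactors was computed in \cite{BDG1}. Burstein described it
as the fixed points of a group acting on a graph planar algebra, and allowed
such actions to involve phases (\cite{Bu}). It is known that group-type
invariants can be twisted by 3-cocycles of $G$. For diagonal subfactors, Bisch,
Das and Ghosh showed in \cite{BDG2} that the cocycle can be removed from the
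tower of relative commutants, though not from the action of all tangles.

The mechanism of our proof is as follows. Generators of the planar algebra
correspond to relators of $G$, and skein relations correspond to identities
among these relators. A finite set of skein relations involves only finitely
many identities, so it cannot detect a 3-cocycle which vanishes on them. If $G$
is finitely presented and $H_3(G;\Q)$ is infinite dimensional, there are always
such cocycles to spare. Finitely presented groups of this kind go back to
Stallings (\cite{St}). The use of third homology to obstruct finite systems of
relations has a precedent in Squier's work on rewriting systems (see
\cite{SOK}), and the use of the relation module to carry a 3-cocycle comes from
Jones' construction of $G$-kernels (\cite{J1}).

The paper is arranged as follows. Section 2 fixes notation for the coset graph
of $G$ and for $H_3(G;\Q)$. In section 3 we define the twisted planar algebras
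$P^\xi$. We show that they are finitely generated, that their principal graphs
do not depend on $\xi$, and that a given finite set of relations survives all
twists outside finitely many linear conditions. We then recover the twist from
the planar algebra, up to a finite ambiguity. In section 4 we construct a
suitable quotient of $\Z_2*\Z_3$ and prove the main theorem. We end with a
general necessary condition: the planar algebra of $R^H\subset R\rtimes K$ can
be finitely presented only if $G$ is of type $F_3$. This yields an amenable
example as well.

\section{A brief review of coset graphs and third homology}\label{review}

Throughout, $G$ is a group generated by two nontrivial finite subgroups $H$ and
$K$ with $H\cap K=\{1\}$. The {\it coset graph} $\Gamma$ has even vertices
$G/H$, odd vertices $G/K$, and an edge from $gH$ to $gK$ for each $g\in G$. It
is connected, locally finite and has no multiple edges. The group $G$ acts
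freely and transitively on the edges.

A {\it loop} is a path $\ell=(v_0,\dots,v_{2n})$ with $v_{2n}=v_0$. Its reverse
is denoted by $\bar\ell$. Since $G$ acts freely on edges, it acts freely on
loops of positive length, and there are finitely many orbits of each length. Let
$C_0$ and $C_1$ be the integral chain groups of $\Gamma$, let
$Z_1=H_1(\Gamma)\subset C_1$ be the group of cycles, and let $[\ell]\in Z_1$ be
the class of $\ell$.

For $k\ge2$ let $\cL_k$ be the set of loops of positive length at most $2k$, and
let $Y_k$ be the complex obtained from $\Gamma$ by attaching a disc to each of
them. The graph $\Gamma$ is the quotient of the Bass--Serre tree of $H*K$ by the
kernel of $H*K\to G$, which acts freely. This kernel is therefore
$\pi_1(\Gamma)$, and $G$ is finitely presented if and only if some $Y_k$ is
simply connected.

Suppose that $Y_k$ is simply connected and write $\cL=\cL_k$. Let $C_2$ be the
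free abelian group on symbols $\la\ell\ra$, $\ell\in\cL$, and put
$\partial\la\ell\ra=[\ell]$. With $M=\ker\partial$ we have an exact sequence of
$\Z G$-modules
\begin{equation}\label{res}
0\to M\to C_2\to C_1\to C_0\to\Z\to0 .
\end{equation}
Here $C_1$ and $C_2$ are free of finite rank, and $C_0=\Z[G/H]\oplus\Z[G/K]$.
All three become projective after tensoring with $\Q$. Dimension shifting (see
\cite{Br1}) gives
\begin{equation}\label{h3}
H_3(G;\Q)\cong\ker\big(M_G\otimes\Q\to(C_2)_G\otimes\Q\big),
\end{equation}
where the subscript denotes coinvariants. Call
$z=\sum n_\ell\la\ell\ra\in M$ {\it balanced} if the $n_\ell$ add up to zero
over each $G$-orbit in $\cL$. The kernel in \eqref{h3} is spanned by the images
of the balanced elements. In particular, every $G$-invariant homomorphism
$\xi:M\to\R$ determines a class in $H^3(G;\R)$.

\section{A family of planar algebras}\label{family}

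We use the terminology of \cite{J2}. A subfactor planar algebra is a spherical
planar $*$-algebra with finite dimensional box spaces, one dimensional $0$-box
spaces and positive definite inner product. By Popa's theorem (\cite{P}, see
also \cite{J2}) each one is the standard invariant of a subfactor.

\subsection*{The graph planar algebra}
The function on $\Gamma$ equal to $|H|^{1/2}$ on even vertices and to
$|K|^{1/2}$ on odd vertices is an eigenvector of the adjacency matrix, with
eigenvalue $\delta=(|H||K|)^{1/2}$. Let $\cG$ be the associated graph planar
algebra (\cite{J3}). The space $\cG_{n,+}$ (resp. $\cG_{n,-}$) consists of the
functions on loops of length $2n$ based at even (resp. odd) vertices, and
$f^*(\ell)=\overline{f(\bar\ell)}$.

A {\it state} $\sigma$ on a tangle $T$ assigns vertices to the regions of $T$,
with parity given by the shading, so that adjacent regions get adjacent
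vertices. It induces a loop $\sigma_0$ on the external disc and loops
$\sigma_1,\dots,\sigma_b$ on the internal discs. The action of $T$ is
\begin{equation}\label{action}
Z_T(f_1,\dots,f_b)(\ell)=c(T)\sum_{\sigma:\,\sigma_0=\ell}\
\prod_{i=1}^b f_i(\sigma_i).
\end{equation}
The sum is finite. Since the eigenvector depends only on parity, the spin factor
$c(T)$ does not depend on the state. It is a positive algebraic number, equal to
$1$ for multiplication tangles. For any commutative $\C$-algebra $A$, the same
formula defines a planar algebra $\cG(A)$ of $A$-valued functions.

Let $P\subset\cG$ consist of the $G$-invariant functions. Up to interchanging
the shadings, this is the planar algebra of the irreducible subfactor
$R^H\subset R\rtimes K$ of index $\delta^2$ obtained from an outer action of $G$
on $R$ (\cite{BH}, \cite{BDG1}, \cite{Bu}).

\begin{lemma}\label{stokes}
For every state $\sigma$ we have $[\sigma_0]=\sum_{i\ge1}[\sigma_i]$. Moreover,
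$\sigma_0$ becomes null-homotopic when discs are attached to
$\sigma_1,\dots,\sigma_b$.
\end{lemma}

\pf Let $\Sigma$ be the external disc with the internal discs removed. Map a
thin band around each string onto the corresponding edge of $\Gamma$, and map
the rest of each region to its vertex. This gives a continuous map
$\Sigma\to\Gamma$ which sends the boundary circles to the loops $\sigma_i$. Both
assertions follow.\qed

\subsection*{Three moves}
Consider the following operations on loops of positive length.
\begin{itemize}
\item[(R)] {\it Rotation}: $(v_0,\dots,v_{2n})\mapsto(v_1,\dots,v_{2n},v_1)$.
\item[(C)] {\it Capping}: $(v,w,v,v_3,\dots,v)\mapsto(v,v_3,\dots,v)$, for loops
of length at least $4$.
\item[(J)] {\it Joining}: if $\ell=(v,\dots,w,v)$ and $\ell'=(v,w,\dots,v)$,
form $\ell\vee\ell'=(v,\dots,w,\dots,v)$ by omitting the last step of $\ell$ and
the first step of $\ell'$.
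\end{itemize}
Each move has an associated tangle $T$. These are the one-click rotation, the
tangle capping the first two strings of a box, and the tangle joining the last
string of one box to the first string of another.

\begin{lemma}\label{moves}
Let $f,f'\in\cG(A)$ be supported on the orbits $G\ell$ and $G\ell'$. Suppose
that a move produces $m$ from $\ell$ (resp. from $\ell$ and $\ell'$). Then
$Z_T(f)$ (resp. $Z_T(f,f')$) is supported on $Gm$, and its value at $gm$ is
$c(T)f(g\ell)$ (resp. $c(T)f(g\ell)f'(g\ell')$).
\end{lemma}

\pf In each of these tangles every region meets an internal disc, so a state is
determined by its internal loops. In case (J), a contributing state has internal
loops $g\ell$ and $g'\ell'$ which share an edge, and this forces $g=g'$. Thus in
all cases the contributing states are indexed by $g\in G$, and the state indexed
by $g$ has external loop $gm$. Finally $gm$ determines $g$, since $m$ contains
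an edge.\qed

\begin{lemma}\label{loops}
{\rm(i)} If $Y_k$ is simply connected, then every loop of positive length can be
obtained from loops in $\cL_k$ by the three moves.

{\rm(ii)} Let $u$ be a function from loops of positive length to an abelian
group. Suppose that $u$ is invariant under {\rm(R)} and {\rm(C)}, and that
$u(\ell\vee\ell')=u(\ell)u(\ell')$. Then $u(\ell)=\theta([\ell])$ for a
homomorphism $\theta$ defined on $Z_1$.
\end{lemma}

\pf Moves (R) and (C) allow us to delete any backtrack from a loop of length at
least $4$. Joining $(v,\dots,w,v)$ to $(v,w,v,w',v)\in\cL_k$ appends the
backtrack $(v,w',v)$, so we can also insert backtracks anywhere. We make three
observations, writing concatenation as a product and $\varepsilon$ for a
backtrack $(v,w,v)$.

(a) Two homotopic loops of positive length based at $v$ are connected by
insertions and deletions of backtracks through loops of positive length. Indeed,
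append $\varepsilon$ to both and then reduce the original parts.

(b) For loops $\ell,\ell'$ based at $v$ we have
$(\ell\varepsilon)\vee(\varepsilon\ell')=\ell\varepsilon\ell'$, which is
homotopic to $\ell\ell'$.

(c) For a path $\gamma$ ending at the base point of $\ell$, the loop
$\gamma\ell\bar\gamma$ is a rotation of $\ell\bar\gamma\gamma$, which is
homotopic to $\ell$.

So the set of loops obtainable from $\cL_k$ is closed under homotopy, products
and conjugation by paths. Since $\cL_k$ is closed under reversal and normally
generates $\pi_1(\Gamma)$, we get (i).

In (ii), $u$ is a homotopy invariant by (a) and a homomorphism on
$\pi_1(\Gamma,v)$ by (b). It therefore factors through $H_1(\Gamma)=Z_1$. By (c)
the resulting homomorphism does not depend on $v$.\qed

\subsection*{The twisted planar algebras}
For the rest of this section we assume that $G$ is finitely presented, and we
fix $k$ with $Y_k$ simply connected. Let $\xi:M\to\R$ be a $G$-invariant
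homomorphism. As $\R$ is divisible, $\xi$ extends to a homomorphism
$\eta:C_2\to\R$. For $g\in G$ the map $a\mapsto\eta(ga)-\eta(a)$ vanishes on
$M$. Hence it equals $\vartheta_g\circ\partial$ for a unique homomorphism
$\vartheta_g:Z_1\to\R$, and
$\vartheta_{gh}=\vartheta_g\circ h+\vartheta_h$. Define
\[
P^\xi_{n,\pm}=\big\{f\in\cG_{n,\pm}\ :\
f(g\ell)=e^{i\vartheta_g([\ell])}f(\ell)\text{ for all }g,\ell\big\}.
\]
By Lemma \ref{stokes} and the identity $[\bar\ell]=-[\ell]$, this is a planar
$*$-subalgebra of $\cG$. It is an instance of the fixed point construction of
\cite{Bu}.

For each loop $\ell$ of positive length there is a unique $b_\ell\in P^\xi$
supported on $G\ell$ with $b_\ell(\ell)=1$. Taking one loop from each orbit
gives a basis of $P^\xi_{n,\pm}$ for $n\ge1$.

Another extension of $\xi$ has the form $\eta+\zeta\circ\partial$ for a
homomorphism $\zeta:Z_1\to\R$. By Lemma \ref{stokes}, multiplication by
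$\ell\mapsto e^{i\zeta([\ell])}$ is a $*$-automorphism of $\cG$, and it carries
the first version of $P^\xi$ onto the second. So $P^\xi$ depends only on $\xi$
up to isomorphism, and $P^0=P$.

\begin{lemma}\label{basic}
$P^\xi$ is an irreducible subfactor planar algebra of index $\delta^2$, and it
is generated by the $b_\ell$ with $\ell\in\cL$. The two towers
$(P^\xi_{n,+})_n$ and $(P^\xi_{n,-})_n$, with their traces and Jones
projections, are isomorphic to those of $P$. In particular $P^\xi$ and $P$ have
the same principal graphs.
\end{lemma}

\pf Loops of length $0$ or $2$ have class $0$ in $Z_1$, and for each of these
lengths and each parity they form a single orbit. Hence $P^\xi_{0,\pm}$ and
$P^\xi_{1,\pm}$ are one dimensional. Both closed strings have value $\delta$, so
$P^\xi$ is spherical. The closed diagram pairing $f$ with $f^*$ is a positive
multiple of $\sum|f(\ell)|^2$, where $\ell$ runs over the loops based at one
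vertex. This proves positivity. The statement on generators follows from Lemmas
\ref{moves} and \ref{loops}(i).

Averaging $\eta$ over the finite group $H$ gives an $H$-invariant extension of
$\xi$, for which $\vartheta_h=0$ for all $h\in H$. Restriction then identifies
$P^\xi_{n,+}$ with the space of $H$-invariant functions on the loops of length
$2n$ based at the vertex $H$. In the multiplication, inclusion, Jones projection
and right trace tangles, all discs have their base points in the same region.
These tangles therefore commute with restriction, as does the involution. So the
first tower does not depend on $\xi$. Averaging over $K$ instead gives the same
result for the second tower.\qed

\subsection*{Relations}
Let $\cF$ be the free planar algebra with one generator $s$ for each $G$-orbit
$s\subset\cL$. It is spanned by labelled tangles, and we make it a planar
$*$-algebra by letting $s^*$ be the reversed orbit. Given a commutative
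$\C$-algebra $A$ and a homomorphism $\beta:C_2\to A^\times$, define a planar
algebra homomorphism $\Phi_\beta:\cF\to\cG(A)$ by
\[
\Phi_\beta(s)(\ell)=\begin{cases}\beta(\la\ell\ra)&\text{if }\ell\in s,\\
0&\text{otherwise.}\end{cases}
\]
For $A=\C$ and $\beta=1$ we get a surjection $\pi:\cF\to P$.

For $\beta=e^{i\eta}$ we have $\Phi_\beta(s)=e^{i\eta(\la\ell\ra)}b_\ell$ for
any $\ell\in s$, so $\Phi_\beta$ maps $\cF$ onto $P^\xi$. It preserves $*$
provided that $\xi$ vanishes on the elements
$\la\ell\ra+\la\bar\ell\ra$ of $M$. These form finitely many $G$-orbits.

\begin{lemma}\label{survive}
For every finite set $\cR\subset\ker\pi$ there is a finite set $B\subset M$ such
that $\Phi_\beta(\cR)=0$ whenever $\beta$ is trivial on $GB$.
\end{lemma}

\pf Fix $r\in\cR$ and a loop $\ell$ of the appropriate length and parity. Expand
$r$ in labelled tangles and apply \eqref{action}. Each state $\sigma$ compatible
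with the labels contributes a constant times
$\beta(\sum_{i\ge1}\la\sigma_i\ra)$. Translation by $g$ matches the states with
external loop $\ell$ with those with external loop $g\ell$. Thus there are
finitely many $\kappa_j\in\C$ and $a_j\in C_2$, independent of $\beta$ and $g$,
such that
\[
\Phi_\beta(r)(g\ell)=\sum_j\kappa_j\,\beta(ga_j).
\]
Taking $\beta=1$ shows that $\sum_j\kappa_j=0$. Lemma \ref{stokes} gives
$\partial a_j=[\ell]$, so $a_j-a_1\in M$. Let $B$ consist of these differences,
for all $r\in\cR$ and for one $\ell$ in each of the finitely many relevant
orbits. If $\beta$ is trivial on $GB$, then $\beta(ga_j)$ does not depend on $j$
and the sum vanishes.\qed

\begin{remark}\label{tietze}
Other finite generating sets are handled by Tietze transformations. Let
$x=(x_1,\dots,x_m)$ generate $P$ as a planar $*$-algebra, and let $\cR_x$ be a
finite set of relations satisfied by $x$, which we may take closed under $*$.
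Choose $X_i\in\cF$ with $\pi(X_i)=x_i$, and choose planar $*$-polynomials $w_s$
with $w_s(x)=\pi(s)$. Put
\[
\cR=\{r(X):r\in\cR_x\}\cup\{s-w_s(X): s\text{ an orbit in }\cL\}\subset\ker\pi .
\]
If a $*$-homomorphism on $\cF$ kills $\cR$, then the images of the $X_i$ satisfy
$\cR_x$ and generate its range. Modulo $\cR$, every element of $\cF$ is a planar
$*$-polynomial in $X$. So if $\cR_x$ generates the ideal of all relations among
the $x_i$, then $\cR$ generates $\ker\pi$.
\end{remark}

\subsection*{Recovering the twist}
For each $G$-orbit $o$ of paths $(v,w,v')$ of length $2$, let $q_o$ be the
indicator function of the loops $(v,w,v',w,v)$ with $(v,w,v')\in o$. These loops
have class $0$, so $q_o$ belongs to every $P^\xi$. There are finitely many
$q_o$, and they are projections.

\begin{lemma}\label{recover}
Let $\alpha$ be a field automorphism of $\C$ fixing the algebraic numbers. Let
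$\varphi:P^\xi\to P^{\xi'}$ be an $\alpha$-linear bijection which commutes with
all tangles and fixes every $q_o$. Then
$\alpha(e^{i\xi(z)})=e^{i\xi'(z)}$ for every balanced $z\in M$.
\end{lemma}

\pf Attach $q_o$ to the strings $j$ and $j+1$ of an $n$-box $f$. Up to a
positive constant, this multiplies $f$ by the indicator function of the
condition $(v_{j-1},v_j,v_{j+1})\in o$. Consecutive subpaths of length $2$ share
an edge, and $G$ acts freely on edges. Hence the orbits of these subpaths, for
$1\le j\le2n-1$, determine the orbit of the loop. So $\C b_\ell$ is the range of
an annular tangle labelled by projections $q_o$. It follows that $\varphi$ maps
the functions supported on $G\ell$ onto the functions supported on $G\ell$.

Put $u(\ell)=\varphi(b_\ell)(\ell)\in\C^\times$. Then
\[
\varphi(f)(\ell)=u(\ell)\,\alpha(f(\ell))
\]
for all $f\in P^\xi$ and all loops $\ell$ of positive length. Since $\varphi$
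commutes with the tangles of Lemma \ref{moves} and $\alpha$ fixes $c(T)$, the
function $u$ satisfies the hypotheses of Lemma \ref{loops}(ii). Thus
$u(\ell)=\theta([\ell])$.

Let $\beta=e^{i\eta}$ and $\beta'=e^{i\eta'}$ be the characters of $C_2$ used to
define $P^\xi$ and $P^{\xi'}$. For each orbit $s\subset\cL$ we have
$\varphi(\Phi_\beta(s))=\kappa_s\Phi_{\beta'}(s)$ for some
$\kappa_s\in\C^\times$. In other words,
\[
\theta(\partial\la\ell\ra)\;\alpha\big(\beta(\la\ell\ra)\big)
=\kappa_s\,\beta'(\la\ell\ra)\qquad\text{for }\ell\in s .
\]
Write $z=\sum n_\ell\la\ell\ra$, raise this identity to the power $n_\ell$, and
multiply over $\ell$. The factors involving $\theta$ cancel because
$\partial z=0$. The $\kappa_s$ cancel because $z$ is balanced. We are left with
$\alpha(\beta(z))=\beta'(z)$.\qed

\begin{lemma}\label{comm}
If $H$ and $K$ are abelian and $\Gamma$ has no cycle of length $4$, then the
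algebras $P^\xi_{2,\pm}$ are commutative.
\end{lemma}

\pf By the proof of Lemma \ref{basic}, $P^\xi_{2,+}$ is the $H$-fixed part of a
direct sum of matrix algebras. There is one summand for each vertex $v'$, with
rows and columns indexed by the paths of length $2$ from $H$ to $v'$. For
$v'\ne H$ there is at most one such path. For $v'=H$ the group $H$ permutes the
paths simply transitively, so the fixed algebra is isomorphic to $\C[H]$. The
other shading is treated in the same way, with $K$ in place of $H$.\qed

\section{A planar algebra of index six with no finite skein theory}

To obtain index $6$ we need a suitable quotient of
$\Delta=\mathrm{PSL}_2(\Z)=\Z_2*\Z_3$. We build it in two steps.

\begin{lemma}\label{lambda}
There is a finitely presented perfect group $\Lambda$ with no nontrivial finite
quotient such that $H_3(\Lambda;\Q)$ is infinite dimensional. Moreover,
$\Lambda$ contains an element $t_0$ such that $t_0^n$ normally generates
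$\Lambda$ for every $n\neq0$.
\end{lemma}

\pf Let $\Lambda_0$ be Stallings' group, which is the kernel of the homomorphism
$F_2\times F_2\times F_2\to\Z$ sending all free generators to $1$. It is
finitely presented and $H_3(\Lambda_0;\Q)$ is infinite dimensional (\cite{St},
\cite{Bi}). Let $\lambda_1,\dots,\lambda_r$ generate $\Lambda_0$.

Thompson's group $V$ is finitely presented, infinite and simple, and it contains
nonabelian free groups (\cite{CFP}). Choose $t_0,\dots,t_r\in V$ freely
generating a free subgroup. The elements $t_0,t_1\lambda_1,\dots,t_r\lambda_r$
of $\Lambda_0*V$ freely generate a subgroup $U$, as one sees by retracting onto
$V$. Let $V'$ be a second copy of $V$, with corresponding elements $t_j'$. Form
the finitely presented group
\[
\Lambda=(\Lambda_0*V)*_UV',
\]
where $t_0=t_0'$ and $t_j\lambda_j=t_j'$ for $j\ge1$.

The group $\Lambda$ is generated by $V$ and $V'$, so it is perfect and has no
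nontrivial finite quotient. For $n\ne0$, a normal subgroup containing $t_0^n$
meets both simple groups $V$ and $V'$ nontrivially, so it is all of $\Lambda$.
Since $H_3(U;\Q)=0$, the Mayer--Vietoris sequence shows that
$H_3(\Lambda_0;\Q)$ embeds in $H_3(\Lambda;\Q)$.\qed

\begin{lemma}\label{group}
There is a finitely presented group $G$, generated by subgroups $H\cong\Z_2$ and
$K\cong\Z_3$, such that $H_3(G;\Q)$ is infinite dimensional and the coset graph
has no cycle of length $4$.
\end{lemma}

\pf Let $\tau,j\in\Delta$ be the transformations $z\mapsto z+1$ and
$z\mapsto-1/z$. Then $\Delta=\la j\ra*\la j\tau\ra$. Take a prime
$p\equiv11\pmod{12}$. The group $\Delta$ acts $2$-transitively on
$\Omega=\mathbb P^1(\mathbb F_p)$, with kernel $N$ and image
$\mathrm{PSL}_2(\mathbb F_p)$. Let $F$ be the stabilizer of $\infty$, that is,
the image of $\Gamma_0(p)$. It is torsion free, with two cusps and genus
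$\gamma=(p+1)/12$ (\cite{Sh}, section 1.6). Hence
\[
F=\Big\la a_1,b_1,\dots,a_\gamma,b_\gamma,u,u'\ \Big|\
\prod_{i=1}^{\gamma}[a_i,b_i]\,uu'=1\Big\ra,
\]
where $u$ is conjugate in $F$ to $\tau^{\pm1}$ and $u'$ is conjugate in $F$ to
$(j^{-1}\tau^pj)^{\pm1}$.

Let $\Lambda$ and $t_0$ be as in Lemma \ref{lambda}. For large $p$ there is a
surjection $\psi:F\to\Lambda$ with $\psi(u)=t_0$ and $\psi(u')=1$. To define it,
use some of the pairs $(a_i,b_i)$ to write $t_0^{-1}$ as a product of
commutators. Send the remaining pairs to $(\lambda,1)$, where $\lambda$ runs
through a generating set of $\Lambda$.

For $x\in\Omega$ choose $g_x\in\Delta$ with $g_x\infty=x$, taking $g_\infty=1$
and $g_0=j$. Define $\psi_x:N\to\Lambda$ by $\psi_x(w)=\psi(g_x^{-1}wg_x)$. Each
$\psi_x$ is onto, since $\Lambda$ has no proper subgroup of finite index. For
$g\in\Delta$, the homomorphisms $w\mapsto\psi_{gx}(gwg^{-1})$ and $\psi_x$
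differ by an inner automorphism of $\Lambda$.

We claim that $(\psi_x)_x:N\to\Lambda^\Omega$ is onto. The element $\tau^p\in N$
satisfies $\psi_0(\tau^p)=1$, while $\psi_\infty(\tau^p)$ is conjugate to
$t_0^{\pm p}$. So the normal subgroup $\psi_\infty(\ker\psi_0)$ is all of
$\Lambda$. By $2$-transitivity, $\psi_x(\ker\psi_y)=\Lambda$ whenever $x\ne y$.
We finish with a standard commutator argument (compare \cite{Ri}). Fix $x$ and
take the iterated commutator of the normal subgroups $\ker\psi_y$, $y\ne x$. It
is contained in each of them, and $\psi_x$ maps it onto $\Lambda$ because
$\Lambda$ is perfect. This proves the claim.

The subgroup $\bigcap_x\ker\psi_x$ is normal in $\Delta$. Let $G$ be the
quotient, and let $H$ and $K$ be the images of $\la j\ra$ and $\la j\tau\ra$.
Then $G$ has the normal subgroup $\Lambda^\Omega$, with finite quotient
$\mathrm{PSL}_2(\mathbb F_p)$. So $G$ is finitely presented, and $H$ and $K$
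have orders $2$ and $3$. Also, $H_3(G;\Q)$ is the space of coinvariants of
$H_3(\Lambda^\Omega;\Q)$. The sum of the maps induced by the coordinate
projections is a surjection $H_3(\Lambda^\Omega;\Q)\to H_3(\Lambda;\Q)$. It is
$G$-invariant, since $G$ permutes these projections up to inner automorphisms.
Hence $H_3(G;\Q)$ is infinite dimensional.

A cycle of length $4$ in $\Gamma$ would give a relation
$j(j\tau)^{\pm1}j(j\tau)^{\pm1}=1$ in $G$. The left side is a product of two
elements of $\{\tau,\,j\tau^{-1}j\}$. In $\mathrm{PSL}_2(\mathbb F_p)$ these two
elements have order $p$ and different fixed points, so no such product is
trivial.\qed

\begin{theorem}\label{main}
There is an irreducible subfactor of the hyperfinite {\rm II}$_1$ factor, of
index $6$, whose planar algebra $P$ is finitely generated and has the following
property. Let $x_1,\dots,x_m$ be any finite generating set of $P$, and let
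$\cR_x$ be any finite set of relations which it satisfies. Then there are
continuum many pairwise non-isomorphic irreducible subfactor planar algebras of
index $6$, each of which has the same principal graphs as $P$ and is generated
by elements $y_1,\dots,y_m$ satisfying $\cR_x$.

In particular, $P$ is not finitely presented, and no finite set of relations
evaluates all of its closed diagrams.
\end{theorem}

\pf Take $G$, $H$, $K$ from Lemma \ref{group}, and let $P$ be the planar algebra
of $R^H\subset R\rtimes K$. It is finitely generated by Lemma \ref{basic}. Form
$\cR$ from $\cR_x$ as in Remark \ref{tietze}, and take $B$ from Lemma
\ref{survive}. Enlarge $B$ by adding $\la\ell\ra+\la\bar\ell\ra$ for one $\ell$
in each orbit in $\cL$.

By \eqref{h3}, the balanced elements span an infinite dimensional subspace of
$M_G\otimes\Q$. Choose a balanced $z$ whose image is not in the span of the
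image of $B$. There is a linear functional on $M_G\otimes\Q$ which vanishes on
$B$ and takes the value $1$ at $z$. It defines a $G$-invariant homomorphism
$\xi:M\to\R$, which we extend to $\eta:C_2\to\R$.

For $0\le t<2\pi$ put $\beta_t=e^{it\eta}$. This character is trivial on $GB$.
Therefore $\Phi_{\beta_t}:\cF\to P^{t\xi}$ is a surjective $*$-homomorphism
which kills $\cR$. By Remark \ref{tietze}, the elements
$y_i=\Phi_{\beta_t}(X_i)$ generate $P^{t\xi}$ and satisfy $\cR_x$. By Lemma
\ref{basic}, $P^{t\xi}$ is an irreducible subfactor planar algebra of index $6$
with the same principal graphs as $P$.

It remains to show that each isomorphism class contains $P^{t\xi}$ for only
finitely many $t$. Suppose that $\varphi_t:P^{t\xi}\to Q$ are isomorphisms, for
$t$ in an infinite set. By Lemma \ref{comm} the algebras $Q_{2,\pm}$ are
commutative and finite dimensional, so they contain only finitely many
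projections. Hence there are $t\ne t'$ with
$\varphi_t(q_o)=\varphi_{t'}(q_o)$ for all $o$. Apply Lemma \ref{recover} to
$\varphi_{t'}^{-1}\varphi_t$, with $\alpha=\mathrm{id}$. We get
$e^{it}=e^{it'}$, a contradiction.

Thus $P$ is not finitely determined. As noted in the introduction, this implies
the last assertion.\qed

\medskip
We say that a planar algebra is {\it defined over} a subfield $E\subset\C$ if
its box spaces have $E$-forms which are preserved by all tangles. In finite
depth one can take $E$ to be a number field, as a consequence of Ocneanu
rigidity (see \cite{ENO}). No such statement holds for finitely generated planar
algebras in general.

\begin{corollary}
There is a finitely generated irreducible subfactor planar algebra of index $6$
which is not defined over any field of finite transcendence degree over $\Q$.
\end{corollary}

\pf Keep $G$ as above. Choose balanced elements $z_1,z_2,\dots$ whose images in
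$M_G\otimes\Q$ are linearly independent. We may prescribe the values $\xi(z_n)$
freely, and we do this so that the numbers $e^{i\xi(z_n)}$ are algebraically
independent.

Suppose that $P^\xi$ is defined over $E$, and let $\overline E$ be the algebraic
closure of $E$ in $\C$. Each automorphism $\alpha$ of $\C$ over $\overline E$
induces an $\alpha$-linear bijection of $P^\xi$ which commutes with all tangles.
The idempotents of the commutative semisimple algebras $P^\xi_{2,\pm}$ are
defined over $\overline E$, so this bijection fixes every $q_o$. By Lemma
\ref{recover}, $\alpha$ fixes $e^{i\xi(z_n)}$. As $\alpha$ was arbitrary, all
these numbers lie in $\overline E$.\qed

\begin{remark}
Theorem \ref{main} needs only the scalar twists, which see the coinvariants
$M_G$. If we ask only about presentations in the strict sense, we can let
$\beta$ take values in a group algebra. The same method then detects all of $M$.
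\end{remark}

We conclude by carrying this out for an arbitrary triple $(G,H,K)$ as in section
\ref{review}. Recall that a group is of type $F_3$ if and only if it is finitely
presented and of type $FP_3$ (see \cite{Br1}).

\begin{theorem}\label{f3}
Let $P$ be the planar algebra of $R^H\subset R\rtimes K$.

{\rm(i)} $P$ is finitely generated if and only if $G$ is finitely presented.

{\rm(ii)} If $P$ is finitely presented, then $G$ is of type $F_3$.
\end{theorem}

\pf (i) One implication is Lemma \ref{basic} with $\xi=0$. Conversely, if $P$ is
finitely generated, then for some $k$ it is generated by the indicator functions
of the orbits in $\cL_k$. For any loop $\ell$ of positive length, the indicator
function $1_{G\ell}$ is a linear combination of tangles labelled by these
generators. One of these tangles has a state with external loop $\ell$ and
internal loops in $\cL_k$. By Lemma \ref{stokes}, $\ell$ is null-homotopic in
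$Y_k$. So $Y_k$ is simply connected.

(ii) By (i) we are in the setting of section \ref{family}. By Remark
\ref{tietze}, $\ker\pi$ is generated by a finite set $\cR$. Take $B$ from Lemma
\ref{survive} and let $M_0\subset M$ be the $\Z G$-submodule which it generates.
Let $A$ be the group algebra of $C_2/M_0$, and let $\beta:C_2\to A^\times$ be
the quotient map. Then $\Phi_\beta$ kills $\cR$, so $\Phi_\beta=\Psi\circ\pi$
for a planar algebra homomorphism $\Psi:P\to\cG(A)$.

If a move produces $m$ from $\ell$ (and $\ell'$), then by Lemma \ref{moves} its
tangle sends $1_{G\ell}$ (and $1_{G\ell'}$) to $c(T)1_{Gm}$. Apply $\Psi$ and
use Lemma \ref{moves} again, this time in $\cG(A)$. By induction, using Lemma
\ref{loops}(i), we find that $\Psi(1_{G\ell})$ is supported on $G\ell$ and that
$u(\ell)=\Psi(1_{G\ell})(\ell)$ is a unit of $A$, for every loop $\ell$ of
positive length. The same computation shows that $u$ satisfies the hypotheses of
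Lemma \ref{loops}(ii). So $u(\ell)=\theta([\ell])$.

For $\ell\in\cL$ we have $u(\ell)=\beta(\la\ell\ra)$. Hence
$\beta=\theta\circ\partial$, and $\beta$ is trivial on $M$. This means that
$M=M_0$, so $M$ is a finitely generated $\Z G$-module.

The modules $C_0$, $C_1$, $C_2$ in \eqref{res} are of type $FP_\infty$, being
finite sums of modules induced from trivial modules of finite groups. A quotient
of a module of type $FP_n$ by a submodule of type $FP_{n-1}$ is of type $FP_n$
(\cite{Bi}, Proposition 1.4). Applying this three times to \eqref{res} shows
that $\Z$ is of type $FP_3$.\qed

\begin{corollary}
There is an irreducible amenable hyperfinite subfactor whose planar algebra is
finitely generated but not finitely presented.
\end{corollary}

\pf Houghton's group on three rays is amenable and finitely presented, but not
of type $FP_3$ (\cite{Br2}). It is generated by two translations, each along a
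line formed by two of the rays. Each translation is a product of two reflections
of its line. The four reflections $s_1,\dots,s_4$ generate a group $\Lambda_1$
which contains Houghton's group with finite index.

Let $G=\Lambda_1\wr\Z_4$ and $H=\Z_4$. Let $K\cong\Z_2^4$ be generated by the
elements $s_i$, with $s_i$ placed in the $i$th coordinate. Then $H$ and $K$
generate $G$ and intersect trivially. The group $G$ is amenable and finitely
presented. It is not of type $FP_3$, because this property passes to subgroups
of finite index and to retracts. The subfactor $R^H\subset R\rtimes K$ is
amenable by \cite{BH}, and Theorem \ref{f3} applies.\qed

\end{document}
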